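\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\def\A{\mathcal A}\def\C{\mathcal C}\def\G{\mathcal G}\def\L{\mathcal L}
\def\M{\mathcal M}\def\p{\mathcal P}\def\V{\mathcal V}\def\W{\mathcal W}
\def\YM{\mathcal{YM}}\def\Z{\mathbb Z}\def\eps{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}

\title{A Cellular Filtration for Yang--Mills Morse Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Swoboda's Yang--Mills Morse complex over a closed Riemann surface is a chain complex whose homology is independent of the auxiliary choices. We identify it with the cellular complex of a filtration of the sublevel set, so that it computes singular homology. No Fredholm theory for flow lines, gluing or continuation is needed. We also show that the original genericity statement fails at reducible connections, and we correct it.
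\end{abstract}

\tableofcontents

\section{Introduction}
Let $P$ be a principal bundle with compact structure group $G$ over a closed, connected, oriented Riemannian surface $\Sigma$. Fix an invariant inner product on the Lie algebra of $G$ and a point $z\in\Sigma$. We write $\A$ for the space of connections, $\G$ for the gauge group, and $\G_0$ for the subgroup acting trivially over $z$. The functional $\YM(A)=\frac12\|F_A\|_{L^2}^2$, whose Morse theory goes back to Atiyah and Bott \cite{AB}, descends to the manifold $\A/\G_0$. For a regular value $a\geq0$ put
\[
X=\{[A]\in\A/\G_0\mid\YM(A)<a\},\qquad\p=\{[A]\in X\mid d_A^*F_A=0\}.
\]
As in \cite{Sw} we work in the Morse--Bott setting: $\p$ is a submanifold whose tangent spaces are the kernels of the Hessian.

Swoboda \cite{Sw} builds a complex from these data. Let $h$ be a Morse function on $\p$; as in \cite{Sw}, this includes a metric for which $h$ is Morse--Smale. Its critical points, the \emph{generators}, span a $\Z_2$ vector space graded by $\Ind x=\ind_{\YM}x+\ind_hx$. Flow lines are gauge equivalence classes of solutions of
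\begin{equation}\label{flow}
\partial_sA+d_A^*F_A+\W(A)=d_A\Psi,
\end{equation}
where the perturbation $\W$ vanishes near $\p$. In \cite{Sw} one has $\W=\nabla\V$ for an $a$-admissible element $\V$ of a Banach space $Y$ of gauge-invariant functionals. Let $\M(x,y)$ be the set of chains of flow lines, joined by gradient segments of $h$, that lead from $x$ to $y$. The boundary operator is
\[
\partial^{\W}x=\sum_{\Ind y=\Ind x-1}\#\M(x,y)\,y\pmod 2.
\]

\subsection{Main results}
In Section \ref{sec:pert} we enlarge the admissible part of $Y$ to a Banach space $\hat Y$ by adding countably many vector fields. A perturbation is \emph{regular} if the sets $\M(x,y)$ of expected dimension at most zero are cut out transversally (Definition \ref{def:reg}). Generic means belonging to a residual set.

\begin{thm}[Main result]\label{main}
There is $\delta=\delta(a)>0$ such that the following holds for any Morse function $h\colon\p\to\mathbb R$.
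\begin{enumerate}
\item[(i)] Let $\W\in\hat Y$ be regular with $\|\W\|<\delta$; this includes all regular admissible $\V\in Y$ of norm less than $\delta$. Then the sets counted by $\partial^{\W}$ are finite, $\partial^{\W}\circ\partial^{\W}=0$, and the resulting homology satisfies
\[
HM^a_*(\A/\G_0,\W,h)\cong H_*(X;\Z_2).
\]
In particular it depends neither on the perturbation nor on $h$.
\item[(ii)] A generic $\W\in\hat Y$ with $\|\W\|<\delta$ is regular.
\end{enumerate}
\end{thm}

The idea is to let $X_k$ be the set of points from which no chain leads to a generator of index greater than $k$. These sets are open. The Thom isomorphism shows that $H_*(X_k,X_{k-1})$ is freely generated by the generators of index $k$, and an induction on the energy shows that the cellular boundary is $\partial^{\W}$. This gives finiteness, $\partial^2=0$ and invariance at once.

Section \ref{sec:functional} introduces slices and perturbations. In Section \ref{sec:flow} we view \eqref{flow} as a semiflow on $X$. Its analysis rests on two estimates, \eqref{curv} and \eqref{dich}. Section \ref{sec:trans} proves (ii) with the finite-dimensional Sard theorem, and Section \ref{sec:hom} proves (i). The appendix, which the proof does not use, concerns genericity within $Y$.

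\subsection{Further comments and related results}

\subsubsection*{Comparison with the original statement}
Theorem 1.1 of \cite{Sw} asserts $\partial^2=0$ and invariance for any $h$ and generic small admissible $\V\in Y$. It needs two corrections.

First, the Morse--Bott condition is used there as a general fact. It holds for every $G$ on $S^2$, and for the nontrivial $SO(3)$-bundle in every genus. It fails at the product $SU(2)$-connection on the torus \cite{Fe}, where $\p$ is singular and $h$ has no meaning. So it must be a hypothesis.

Second, $Y$ cannot replace $\hat Y$ in (ii). Example \ref{counter} gives an $h$ for which one of the sets to be counted is infinite for \emph{every} $\V\in Y$. The literal statement is therefore false. Theorem \ref{main} repairs it by enlarging the space of perturbations and keeping $h$ arbitrary. Alternatively one can keep $Y$ and move $h$ by the residual action of $G$. Proposition \ref{rotate} shows that this suffices on $S^2$ and for $G=SO(3)$. We do not know whether it always does.

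\subsubsection*{Related work}
The only earlier proof we know is that of \cite{Sw}. It develops Fredholm theory on weighted path spaces, exponential decay and space-time compactness, and then appeals to the usual Floer-theoretic arguments for $\partial^2=0$ and invariance.

Computing a Morse complex from a cellular filtration is classical \cite{Mi}. It was extended to Banach manifolds by Abbondandolo and Majer \cite{AM}, and to the heat semiflow by Weber \cite{We2}, whose work is the closest to ours in method. These papers treat nondegenerate critical points, and Weber uses $\lambda$-lemmas and stable foliations. Applying the Thom isomorphism to stable strata is the method of \cite{AB}. Cascades are due to Frauenfelder \cite{Fr}. In finite dimensions Banyaga and Hurtubise \cite{BH} related them to singular homology through the exchange lemma. Zhou \cite{Zh} explained them by homological perturbation theory, of which Lemma \ref{count} is a geometric relative. The ingredient we have not found elsewhere is the filtration defined by the cascades themselves.

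The analytic tools are standard. Global existence and convergence of the unperturbed flow are due to R{\aa}de \cite{Ra}, and the flow in a slice is studied in \cite{Fe}. We construct invariant manifolds by the Lyapunov--Perron method, as in \cite{PSW}.

\section{Yang--Mills functional}\label{sec:functional}

\subsection{Preliminaries}
Connections are of class $W^{1,4}$ and gauge transformations of class $W^{2,4}$. We write $\|\cdot\|_p$ and $\|\cdot\|_{1,4}$ for the norms of $L^p$ and $W^{1,4}$, and $c$ for positive constants.

Uhlenbeck's theorem \cite[Theorem A]{Wh} says that a sequence with $\|F_A\|_4$ bounded has a subsequence which, after gauge transformations, converges weakly in $W^{1,4}$, hence uniformly. As $\G/\G_0$ is compact, these transformations can be taken in $\G_0$. Yang--Mills connections are smooth up to gauge and have $|F_A|$ constant, so $\p$ is compact. Number its components $\C_1,\dots,\C_N$ by nondecreasing energy, and let $\lambda_i$ be the index of $\C_i$.

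\begin{prop}[Local slices]\label{slice}
For each $A\in\A$ there are a smooth connection $A_0$, equal to $A$ if $A$ is smooth, a finite-dimensional space $\Lambda$ of smooth $0$-forms, and $r>0$ with the following property. Put
\[
E=\{\alpha\in L^4\mid d_{A_0}^*\alpha\in\Lambda\},\qquad E_1=E\cap W^{1,4}.
\]
Then $(\alpha,g)\mapsto g^*(A_0+\alpha)$ is an analytic diffeomorphism from $\{\alpha\in E_1\mid\|\alpha\|_4<r\}\times\G_0$ onto an open subset of $\A$, and likewise with one derivative less. The connection $A$ lies in the \emph{inner half} $\|\alpha\|_4<r/2$. On the slice,
\begin{equation}\label{ell}
\|\alpha\|_{1,4}\leq c\,(1+\|F_{A_0+\alpha}\|_4).
\end{equation}
\end{prop}

\begin{proof}
The operator $d_A^*d_A\colon\{\xi\in W^{1,4}\mid\xi(z)=0\}\to W^{-1,4}$ is Fredholm. It is injective because a parallel section vanishing at $z$ is zero. Choose a complement $\Lambda$ of its image consisting of smooth sections. By the implicit function theorem, for all $A_0,A'$ in a fixed $L^4$ ball about $A$ the condition $d_{A_0}^*(g^*A'-A_0)\in\Lambda$ has a unique based solution $g$ that is $W^{1,4}$-close to $1$, and $g$ is analytic in $A'$. No other solutions interfere: if $A'$ and $g^*A'$ are both close to $A$, then $d_Ag$ is small in $L^4$, and $g(z)=1$ forces $g$ to be close to $1$. Now take $A_0$ smooth and close to $A$. Elliptic regularity for the gauge condition gives the statement with one more derivative.

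Finally, \eqref{ell} follows from the elliptic estimate for $d_{A_0}\oplus d_{A_0}^*$, the identity $d_{A_0}\alpha=F_{A_0+\alpha}-F_{A_0}-\frac12[\alpha\wedge\alpha]$, and the inequality $\|\alpha\|_\infty^2\leq c\|\alpha\|_4\|\alpha\|_{1,4}$.
\end{proof}

Let $\Pi_\alpha$ project $L^4$ onto $E$ along $\{d_{A_0+\alpha}\xi\mid\xi\in W^{1,4},\ \xi(z)=0\}$. It is analytic in $\alpha$, and uniformly bounded if $r$ is small.

\subsection{Perturbations}\label{sec:pert}
Let $U$ be the union of the disjoint, closed, gauge-invariant $L^2$ neighborhoods of the $\C_i$ that define admissibility in \cite{Sw}. The admissible elements of $Y$ are the sums $\sum b_\nu\V_\nu$ of finite norm $\sum C_\nu|b_\nu|$. Here the model functionals $\V_\nu$ have supports disjoint from $U$. The fields $\W_\nu=\nabla\V_\nu\colon\A\to L^4$ are equivariant and $C^1$, and the weights are by definition such that
\begin{equation}\label{bounds}
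\begin{gathered}
\|\W_\nu(A)\|_2\leq C_\nu,\qquad\|\W_\nu(A)\|_\infty\leq C_\nu(1+\|F_A\|_3),\\
\|D\W_\nu(A)\beta\|_4\leq C_\nu(1+\|F_A\|_3)\|\beta\|_4.
\end{gathered}
\end{equation}
Nothing else about $Y$ is used before the appendix.

Cover $\A/\G_0$ by countably many slices. In each of them define \emph{bump fields}
\[
\W\big(g^*(A_0+\alpha)\big)=\chi\big(\eps^{-4}\|\alpha-\alpha_0\|_4^4\big)\,g^{-1}\beta g\qquad(g\in\G_0),
\]
extended by zero. The smooth cut-off $\chi\geq0$ is positive exactly on $(-\infty,1)$. The forms $\alpha_0,\beta$ run through a countable dense set of smooth elements of $E_1$. The radius $\eps$ runs through the positive rationals for which the closed ball about $\alpha_0$ lies in the slice and misses $U$. Bump fields are smooth and $\G_0$-equivariant. They satisfy \eqref{bounds} with suitable weights, because an $L^4$ variation of the connection changes $(\alpha,g)$ boundedly in $L^4\times W^{1,4}$.

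Let $\hat Y$ be the weighted $\ell^1$ space generated by the admissible $\nabla\V_\nu$ and the bump fields. Every $\W\in\hat Y$ vanishes on $U$ and satisfies \eqref{bounds} with $\|\W\|$ in place of $C_\nu$.

\begin{lem}\label{gap}
There is $\delta\in(0,1]$ with $\|d_A^*F_A\|_2\geq2\delta$ whenever $\YM(A)\leq a$ and $A\notin U$.
\end{lem}

\begin{proof}
Suppose $\|d_{A_n}^*F_{A_n}\|_2\to0$ and $\YM(A_n)\leq a$. By Kato's inequality $|F_{A_n}|$ is bounded in $W^{1,2}\subset L^4$. Up to gauge, a subsequence therefore converges weakly in $W^{1,4}$ and uniformly. The limit is Yang--Mills of energy at most $a$, so this subsequence eventually lies in $U$.
\end{proof}

From now on $\delta$ is this constant and $\|\W\|<\delta$.

\section{Yang--Mills gradient flow}\label{sec:flow}
A \emph{solution} is a curve in $\A/\G_0$ with local lifts, continuous in $W^{1,4}$ and absolutely continuous in $L^4$, that satisfy \eqref{flow} with $\Psi(s)\in W^{1,4}$ vanishing at $z$. A \emph{flow line} is a solution on $\mathbb R$ with limits in $\p$. For $\W=\nabla\V$ these are the gauge equivalence classes of flow lines in \cite{Sw}: a time-dependent gauge transformation makes $\Psi$ vanish at $z$, and the transformations preserving this condition are constant over $z$.

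We use the basic theorem on semilinear parabolic equations.

\begin{thm}[{\cite[\S\S3.3--3.5]{He}}]\label{henry}
Let $\L$ be sectorial on a Banach space $E$, with fractional power space $E_1$ of exponent $\frac12$. Let $\mathcal N$ be a $C^1$ map from an open subset of $E_1$ to $E$, possibly jointly with a parameter in a Banach space. Then $\dot\alpha+\L\alpha=\mathcal N(\alpha)$ has a unique maximal solution for each initial value. It obeys Duhamel's formula and continues while it stays in a closed set on which $\mathcal N$ is bounded. For $s>0$ it is $C^1$ in $E_1$ and lies in the domain of $\L$. It is jointly continuous in time and initial value, and $C^1$ in initial value and parameter. If $\mathcal N$ is analytic, it is jointly analytic in the initial value and $s>0$.
\end{thm}

\subsection{Existence and compactness}

\begin{prop}\label{semiflow}
The solutions form a continuous semiflow $\phi_s$ on $X$, and $\phi_sp$ is $C^1$ in $(p,\W)$. For $\W=0$ it is analytic in $(s,p)$, $s>0$. The energy $\YM$ decreases strictly outside $\p$. The norm $\|F\|_4$ stays bounded along orbits, uniformly in its initial value, and $\phi_1$ maps each set on which it is bounded to a precompact subset of $\A/\G_0$.
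\end{prop}

\begin{proof}
Work in a slice, with $A=A_0+\alpha$. Let $\mathsf P$ be the orthogonal projection onto $\ker d_{A_0}^*$ and put $\L=\mathsf P\Delta_{A_0}\mathsf P$. Since $d_{A_0}^*d_{A_0}^*$ has order zero, $\Delta_{A_0}$ commutes with $\mathsf P$ up to lower order terms. Moreover $E$ is the sum of $\ker d_{A_0}^*$ and a finite-dimensional space of smooth forms. Hence $\L$ is sectorial on $E$, with domain $E\cap W^{2,4}$ and fractional power space $E_1$. Expanding in $\alpha$ gives $d_A^*F_A=\L\alpha+R(\alpha)$ with a polynomial map $R\colon E_1\to L^4$. As $\Pi_\alpha$ fixes $\L\alpha$, equation \eqref{flow} is equivalent to
\begin{equation}\label{semi}
\dot\alpha+\L\alpha=-\Pi_\alpha\big(R(\alpha)+\W(A_0+\alpha)\big).
\end{equation}
Theorem \ref{henry} gives local existence, uniqueness and the asserted dependence. By Lemma \ref{gap},
\[
\tfrac d{ds}\YM(A)=-\langle d_A^*F_A,\,d_A^*F_A+\W\rangle\leq-\tfrac12\|d_A^*F_A\|_2^2,
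\]
so solutions stay in $X$.

Put $f=*F_A$, so that $\dot A=*d_Af-\W+d_A\Psi$. The last term does not affect $\|f\|_4$. Integration by parts gives
\begin{align}
\tfrac14\tfrac d{ds}\|f\|_4^4&\leq-\int|f|^2|d_Af|^2-\tfrac12\big\|d|f|^2\big\|_2^2+3\int|f|^2|d_Af||\W|\nonumber\\
&\leq-\tfrac12\big\|d|f|^2\big\|_2^2+\tfrac94\|f\|_2^2\,\|\W\|_\infty^2\;\leq\;c-c^{-1}\|f\|_4^4.\label{curv}
\end{align}
The last step uses $\|f\|_2^2\leq2a$, the bound $\|\W\|_\infty\leq c(1+\|f\|_4)$, and Poincar\'e's inequality for $|f|^2$. This bounds the curvature.

By Uhlenbeck's theorem, any sequence of initial values with $\|F\|_4$ bounded has a subsequence in the inner half of one slice. While the solutions remain in this slice, \eqref{curv} and \eqref{ell} bound them in $E_1$, and so bound the right side of \eqref{semi} in $E$. Duhamel's formula gives $\|\alpha(s)-\alpha(0)\|_4\leq c\sqrt s$, so they remain in the slice for a uniform time $\tau>0$. It also bounds $\alpha(\tau)$ in the fractional power space of exponent $\frac34$, which embeds compactly in $E_1$. The uniform time yields global existence, and the last bound yields precompactness.
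\end{proof}

\subsection{Stable and unstable manifolds}

\begin{prop}\label{local}
Every orbit $\phi_sp$ converges to a point $\pi(p)\in\p$. Put $S_i=\pi^{-1}(\C_i)$. There are sets $S_i^\circ$ and $D_i$ in the interior of $U$, independent of $\W$, with the following properties.
\begin{enumerate}
\item[(i)] $S_i^\circ$ is a forward invariant open neighborhood of $\C_i$ in $S_i$, and a smooth submanifold of $X$ of codimension $\lambda_i$. On it $\pi$ is a smooth submersion, $\phi_1$ is transverse to $S_i^\circ$, and the flow is a deformation retraction onto $\C_i$.
\item[(ii)] $D_i$ is a smooth bundle $\rho\colon D_i\to\C_i$ of closed $\lambda_i$-discs, transverse to $S_i^\circ$ along its zero section $\C_i$. Up to time shift, the nonconstant flow lines issuing from $q\in\C_i$ correspond bijectively to the points of the boundary sphere $L_q$ over $q$. They cover the punctured disc over $q$.
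\item[(iii)] If $p_n\to p$, then along a subsequence either $\pi(p_n)\to\pi(p)$, or $\phi_{s_n}p_n$ converges to a point of $L_{\pi(p)}$ for some $s_n\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the basic estimate.} Take a slice centered at a smooth representative $A_0$ of $q\in\C_i$. Near $0$ equation \eqref{semi} is unperturbed. Its linearization is $\dot\alpha+H\alpha=0$, where $H=d_{A_0}^*d_{A_0}+*[*F_{A_0},\cdot\,]$ is the Hessian. Split $E=E^0\oplus E^-\oplus E^+$ into the kernel and the negative and positive spectral subspaces of $H$, so that $\dim E^-=\lambda_i$.

By the Morse--Bott condition, $\C_i$ is locally the graph of a smooth map $\gamma\colon E^0\to E^-\oplus E^+$ with $D\gamma(0)=0$. By \eqref{semi}, $\gamma$ is smooth into $W^{2,4}$. In the coordinates $\alpha=u+\gamma(u)+v$ the equation reads
\[
\dot u=n^0(u,v),\qquad\dot v+Hv=n^-(u,v)+n^+(u,v),
\]
where $n=(n^0,n^-,n^+)$ is smooth from $E_1$ to $E$, $n(u,0)=0$ and $Dn(0,0)=0$. Write $\|v\|=\|v\|_{1,4}$. Given $\kappa>0$, we thus have $\|n\|_4\leq\kappa\|v\|$ on a small \emph{box} $|u|,\|v\|\leq r$. A solution in the box on $[0,T]$ satisfies
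\begin{equation}\label{LP}
v(s)=e^{-sH}v^+(0)+e^{(T-s)H}v^-(T)+\int_0^se^{(t-s)H}n^+\,dt-\int_s^Te^{(t-s)H}n^-\,dt.
\end{equation}
For some $\mu>0$ the kernels have norm at most $c(1+|s-t|^{-1/2})e^{-2\mu|s-t|}$ from $E$ to $E_1$. Divide by $e^{-\mu s}\|v(0)\|+e^{-\mu(T-s)}\|v(T)\|$ and take the supremum. For small $\kappa$ the integrals are absorbed, and
\begin{equation}\label{dich}
\|v(s)\|\leq c\big(e^{-\mu s}\|v(0)\|+e^{-\mu(T-s)}\|v(T)\|\big),\qquad|\dot u|\leq c\kappa\|v\|,
\end{equation}
with $c$ independent of $T$ and $\kappa$. In particular, for small $\kappa$ the coordinate $u$ changes by at most $r/2$. So an orbit passing close to $q$ can leave the box, in either time direction, only through $\|v\|=r$.

\emph{Step 2: convergence.} Orbits are precompact and $\YM$ decreases strictly outside $\p$, so each orbit approaches $\p$. By Step 1 it eventually stays in the box about one of its limit points. Letting $T\to\infty$ in \eqref{dich} shows that it converges exponentially.

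\emph{Step 3: invariant manifolds.} The solutions staying in the box on $[0,\infty)$ are described by \eqref{LP} with $T=\infty$ and no second term, together with $u(s)=u_\infty-\int_s^\infty n^0$. Regard this as a fixed point equation for $(u-u_\infty,v)$ in the space of continuous paths with norm $\sup e^{\mu s}\|\cdot\|$, with parameters $(u_\infty,v^+(0))$. It is smooth because $n(u,0)=0$, and its nonlinear terms have zero derivative at the origin. By the implicit function theorem, the initial values near $q$ form a smooth \emph{local stable manifold} tangent to $E^0\oplus E^+$. On it $\pi=u_\infty$ is a smooth submersion.

The same argument on $(-\infty,0]$ gives a local unstable manifold tangent to $E^0\oplus E^-$. The backward limit $\rho$ is a smooth submersion on it. Near $q$ it consists exactly of the points with a backward orbit staying close to $\C_i$, and that orbit is unique. So these local manifolds fit together along $\C_i$. On each fibre of $\rho$ the energy has a nondegenerate maximum on $\C_i$. By the Morse lemma with parameters, the part where $\YM\geq\YM(\C_i)-\eps$ is a disc bundle $D_i$. Each nonconstant flow line from $\C_i$ leaves it through exactly one boundary point. This proves (ii).

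\emph{Step 4: breaking.} Let $p_n\to p$ and $q=\pi(p)$. After flowing each $p_n$ for a suitable time, we may assume $p_n\to q$. If along a subsequence the orbits stay in the box, they converge uniformly to $q$ by \eqref{dich}. Otherwise they first reach $\|v\|=r$ at times $T_n\to\infty$. By Proposition \ref{semiflow}, a subsequence of the orbits shifted by $T_n$ converges to a nonconstant solution on $(-\infty,0]$. By \eqref{dich} it tends to $q$ as $s\to-\infty$, so its continuation passes through $L_q$. This proves (iii).

In the second case the energy falls below $\YM(\C_i)$, so $p_n\notin S_i$ for large $n$. Hence $S_i$ agrees near $q$ with the local stable manifold, and $(s,p)\mapsto\phi_sp$ extends continuously to $[0,\infty]\times S_i$. Let $S_i^\circ$ consist of the points of $S_i$ whose forward orbit stays in a small open neighborhood of $\C_i$. It is open in $S_i$ by this continuity. Finally $D\phi_1(q)=e^{-H}$ is invertible on $E^-$, so $\phi_1$ is transverse to $S_i^\circ$ near $\C_i$. This proves (i).
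\end{proof}

We write $D$ and $L$ for the resulting disc and sphere bundles over $\p$.

\section{Transversality}\label{sec:trans}

\subsection{Cascades}
Let $\psi_t$ be the negative gradient flow of $h$, with unstable and stable manifolds $W^u(x),W^s(x)\subset\p$.

\begin{defn}
A \emph{cascade from} $p\in X$ is a tuple $(t_1,\ell_1,\dots,t_r,\ell_r)$, $r\geq0$, with
\[
q_0=\pi(p),\qquad t_j\geq0,\qquad\ell_j\in L_{\psi_{t_j}(q_{j-1})},\qquad q_j=\pi(\ell_j).
\]
It \emph{ends at} the generator $y$ with $q_r\in W^s(y)$.
\end{defn}

Let $\sigma_x$ be the inclusion of $L|_{W^u(x)}$, a manifold of dimension $\Ind x-1$. By Proposition \ref{local}(ii), the moduli space $\M(x,y)$ of \cite{Fr,Sw} consists of the gradient lines of $h$ from $x$ to $y$, and of the points of $L|_{W^u(x)}$ together with a cascade ending at $y$.

Let $\sigma\colon M\to X$ be a $C^1$ map on a $k$-manifold, and $\sigma(m)\in S_i$. Call $\sigma$ \emph{transverse at} $m$ if $\phi_T\circ\sigma$ is transverse to $S_i^\circ$ at $m$ for large integers $T$. By Proposition \ref{local}(i) the choice of $T$ does not matter. Near $m$, the set $M'=\sigma^{-1}(S_i)$ is then a manifold of dimension $k-\lambda_i$, and $\tau=\pi\circ\sigma\colon M'\to\C_i$ is $C^1$. The \emph{sweep} of $\sigma$ is the map
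\[
\{(m',t,\ell)\mid m'\in M',\ t\geq0,\ \ell\in L_{\psi_t\tau(m')}\}\to X,\qquad(m',t,\ell)\mapsto\ell.
\]
Its domain again has dimension $k$. We can now state the usual transversality of the matching conditions recursively.

\begin{defn}\label{def:reg}
A cascade from $\sigma(m)$ ending at $y$ is \emph{regular for} $\sigma$ if $\sigma$ is transverse at $m$ and the following holds.
\begin{itemize}
\item If $r=0$, then $\tau$ is transverse to $W^s(y)$ at $m$.
\item If $r>0$, then the remaining cascade from $\ell_1$ is regular for the sweep, restricted to $\{t>0\}$ if $t_1>0$ and to $\{t=0\}$ if $t_1=0$.
\end{itemize}
The map $\sigma$ is \emph{regular} if this holds for all cascades from its points that end at generators of index at least $k$. The perturbation $\W$ is \emph{regular} if every $\sigma_x$ is.
\end{defn}

Counting dimensions, a regular cascade satisfies
\begin{equation}\label{dim}
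\Ind y\leq k-\#\{j\mid t_j=0\}.
\end{equation}

\subsection{Generic regularity}

\begin{thm}[Transversality]\label{generic}
For any $h$, a generic $\W\in\hat Y$ with $\|\W\|<\delta$ is regular.
\end{thm}

\begin{proof}
Fix $x,y$ with $\Ind y\geq\Ind x-1$. Fix also the critical manifolds visited, the set of vanishing times, and an integer $T>0$. There are countably many such choices. Let $B$ be the finite-dimensional manifold of tuples $b=(\ell_0,t_1,\ell_1,\dots,t_r,\ell_r)$ of this type, with $\ell_0\in L|_{W^u(x)}$ and no matching conditions. Let $Z\subset B\times X^{r+1}$ consist of the $(b,p_0,\dots,p_r)$ for which each $p_j$ lies in the prescribed $S_i^\circ$ and
\[
\psi_{t_{j+1}}\pi(p_j)=\rho(\ell_{j+1})\quad(j<r),\qquad\pi(p_r)\in W^s(y).
\]
Since $\pi$ is a submersion, $Z$ is a submanifold and $Z\to B$ is a submersion. Its codimension is finite and at least $\dim B$. Put
\[
\Phi_{\W}(b)=(b,\phi_T\ell_0,\dots,\phi_T\ell_r).
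\]
Every cascade of this type lies in $\Phi_{\W}^{-1}(Z)$ for large $T$. Imposing the conditions one at a time, we see that it is regular exactly if $\Phi_{\W}$ is transverse to $Z$ there.

Write $Z$ as a countable union of closed sets $Z'$, each lying over a compact part of $B$. Transversality along $Z'$ is an open condition on $\W$, so it suffices to show that it is dense. Let $\W$ be a \emph{finite} combination of the fields spanning $\hat Y$; such $\W$ are dense. We claim that at each point of $\Phi_{\W}^{-1}(Z')$ the variations of $\W$ span the normal space of $Z$. By compactness finitely many variations then suffice, and the parametric Sard theorem gives density. Its $C^1$ version applies because $\dim B\leq\operatorname{codim}Z$.

To prove the claim, take a nonzero conormal vector. As $Z\to B$ is a submersion, it has a nonzero component $\eta\in T^*_{\phi_T\ell}X$ for some $\ell=\ell_j$. Put
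\[
\eta(s)=\eta\circ D\phi_{T-s}(\phi_s\ell).
\]
The orbit of $\ell$ passes from one piece of $U$ to another, so $s_1=\sup\{s\mid\phi_s\ell\notin U\}$ lies in $(0,T)$. The finite sum $\W$ vanishes on a neighborhood of $U$. Hence $\eta(s)$ is analytic on an interval $(s_1-\eps,T)$, by Proposition \ref{semiflow}. It is nonzero near $T$, so its zeros there are isolated. We can therefore choose $s_0$ in this interval with
\begin{equation}\label{time}
\phi_{s_0}\ell\notin U,\qquad\eta(s_0)\neq0.
\end{equation}

Choose a bump field whose ball contains $\phi_{s_0}\ell$ and whose direction satisfies $\eta(s_0)\beta>0$. As the energy decreases, the compact arcs $\phi_{[0,T]}\ell_i$ pass through this point only once. If the ball is small, it thus meets only the arc of $\ell$, at times close to $s_0$. Varying $\W$ by this field moves only $\phi_T\ell$. By Duhamel's formula the variation pairs with $\eta$ to give $-\int\chi\cdot\eta(s)\beta\,ds\neq0$.
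\end{proof}

\section{Yang--Mills Morse homology}\label{sec:hom}
Fix $h$ and a regular $\W$. Homology has coefficients in $\Z_2$.

\subsection{Stable strata}
Let $\sigma$ map a $k$-manifold into a space $\Omega$, and let $\Omega'\subset\Omega$ be open. If $m$ is isolated in $\sigma^{-1}(\Omega\setminus\Omega')$, a small ball about $m$ defines a \emph{local class} $[\sigma]_m\in H_k(\Omega,\Omega')$. Suppose a compact $k$-manifold has its boundary, and all but finitely many points, mapped into $\Omega'$. By excision it then represents the sum of its local classes.

We use the Thom isomorphism in the following form. Let $\Omega$ be open in $X$ or in $\p$, let $S\subset\Omega$ be a closed smooth submanifold of finite codimension $\lambda$, and let $S'\subset S$ be open. Then
\[
H_k(\Omega,(\Omega\setminus S)\cup S')\cong H_{k-\lambda}(S,S'),
\]
naturally for transverse maps. (Tubular neighborhoods exist because $W^{1,4}$ has smooth partitions of unity.)

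For $Q\subset\p$ put $\hat Q=\pi^{-1}(Q)$. Call $Q$ \emph{descending} if it is open in $\p$ and $L_q\subset\hat Q$ for all $q\in Q$. An example is $\C_{\leq i}=\C_1\cup\dots\cup\C_i$. Finite unions and intersections of descending sets are descending.

\begin{lem}\label{thom}
\begin{enumerate}
\item[(i)] If $Q$ is descending, then $\hat Q$ is open.
\item[(ii)] If $Q'\subset Q\subset\C_{\leq i}$ are descending and agree outside $\C_i$, then
\[
H_k(\hat Q,\hat Q')\cong H_{k-\lambda_i}(Q\cap\C_i,Q'\cap\C_i).
\]
If $\sigma$ is transverse at $m$ and $\tau=\pi\circ\sigma|_{\sigma^{-1}(S_i)}$, this isomorphism takes $[\sigma]_m$ to $[\tau]_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We show by induction on $i$ that each $p\in\hat Q\cap S_i$ is an interior point. Let $p_n\to p$ and apply Proposition \ref{local}(iii). In the first case $\pi(p_n)\in Q$ for large $n$. In the second, $\phi_{s_n}p_n$ converges to a point of $\hat Q$ in an earlier stratum, which is interior by induction. Either way a subsequence lies in $\hat Q$.

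(ii) Remove the relatively closed set $S_i\setminus S_i^\circ$ from $\hat Q$ and $\hat Q'$. The remaining sets are open and forward invariant, and every compact subset of $\hat Q$, respectively $\hat Q'$, eventually flows into them. So the homology is unchanged. Now apply the Thom isomorphism to $S_i^\circ\cap\hat Q$, and retract by the flow onto $Q\cap\C_i$. The last assertion is naturality, applied to $\phi_T\circ\sigma$.
\end{proof}

\subsection{The filtration}
Order the generators first by the number of their critical manifold and then by $h$, breaking ties arbitrarily. A cascade from a point of $W^s(x)$ ends at $x$ or at an earlier generator. By \eqref{dim} and the Morse--Smale property of $h$, a cascade from a point of $W^u(x)$ ends at $x$ or at an earlier generator \emph{of smaller index}.

Call a set $\Gamma$ of generators \emph{closed} if, with each $x$, it contains all earlier generators of smaller index. Put
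\[
Q_\Gamma=\{q\in\p\mid\text{every cascade from $q$ ends in }\Gamma\}.
\]

\begin{lem}\label{open}
If $\Gamma$ is closed, then $Q_\Gamma$ is descending and forward invariant under $\psi$. The set $Q_\Gamma\cap W^s(x)$ is contractible if $x\in\Gamma$, and empty otherwise.
\end{lem}

\begin{proof}
Forward invariance and the inclusions $L_q\subset\hat Q_\Gamma$ follow by prolonging cascades backwards. Closedness gives $W^u(x)\subset Q_\Gamma$ for $x\in\Gamma$.

We prove by induction on $i$ that $Q_\Gamma\cap\C_i$ is open. By the inductive hypothesis and Lemma \ref{thom}(i), the set $O=\{q\in\C_i\mid L_q\subset\hat Q_\Gamma\}$ is open. A point of $\C_i$ lies in $Q_\Gamma$ exactly if its forward $\psi$-orbit stays in $O$ and converges to a point of $\Gamma$. Let $q_n\to q\in Q_\Gamma\cap\C_i$. Along a subsequence, the orbits of the $q_n$ have a common limit point and converge to a broken orbit from $q$ to that point. The first piece lies in $Q_\Gamma$ and ends at some $x\in\Gamma$. The next lies in $W^u(x)\subset Q_\Gamma$, and so on. Thus the whole broken orbit lies in $O$ and ends in $\Gamma$. Hence $q_n\in Q_\Gamma$ for large $n$.

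For $x\in\Gamma$, the set $Q_\Gamma\cap W^s(x)$ is a forward invariant neighborhood of $x$ in $W^s(x)$, and $\psi$ contracts it. For $x\notin\Gamma$ it is empty by definition.
\end{proof}

Write $Q_k$, $Q_{\leq x}$ and $Q_{<x}$ for the sets $Q_\Gamma$ defined by $\Ind x'\leq k$, by $x'\leq x$ and by $x'<x$. The last two are unions of stable manifolds of $h$. Our filtration consists of the open sets
\[
X_k=\hat Q_k.
\]
Clearly $X_{-1}=\emptyset$, and $X_k=X$ for large $k$. If $\Ind x=k$, the $k$-manifold $D|_{W^u(x)}$ lies in $X_k$, and only its point $x$ lies outside $X_{k-1}$. Let $e_x\in H_k(X_k,X_{k-1})$ be its local class at $x$.

\begin{lem}\label{cell}
\begin{enumerate}
\item[(i)] The classes $e_x$ with $\Ind x=k$ form a basis of $H_*(X_k,X_{k-1})$.
\item[(ii)] Each generator $y$ of index $k$ has a forward $\psi$-invariant descending neighborhood $N_y\subset Q_k$ with $N_y\setminus W^s(y)\subset Q_{k-1}$ and the following property. If $\tau$ maps a manifold of dimension $\ind_hy$ into $N_y$ and meets $W^s(y)$ transversally at $m$, then $[\tau^*D]_m=e_y$.
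\end{enumerate}
\end{lem}

Here $\tau^*D$ is the pulled back disc bundle with its natural map to $X$.

\begin{proof}
Let $Q'\subset Q\subset Q_{\leq x}$ be descending, with $Q\setminus Q'\subset W^s(x)$. Lemma \ref{thom}(ii) and the Thom isomorphism for $W^s(x)$ in $\p$ give
\begin{equation}\label{step}
H_n(\hat Q,\hat Q')\cong H_{n-\Ind x}\big(Q\cap W^s(x),\,Q'\cap W^s(x)\big).
\end{equation}

(i) Pass from $X_{k-1}$ to $X_k$ through the open sets $X_{k-1}\cup(X_k\cap\hat Q_{\leq x})$. By excision and \eqref{step}, the step belonging to $x$ has relative homology
\[
H_{*-\Ind x}\big(Q_k\cap W^s(x),\,Q_{k-1}\cap W^s(x)\big).
\]
By Lemma \ref{open} this vanishes unless $\Ind x=k$. In that case it is $\Z_2$ in degree $k$, generated by the class of the transverse disc defining $e_x$. Since all these groups lie in one degree, the exact sequences of the triples give (i).

(ii) Take $N_y=Q_\Gamma$, where $\Gamma$ consists of $y$ and the earlier generators of smaller index. Then $N'=N_y\setminus W^s(y)=N_y\cap Q_{<y}$ is descending and lies in $Q_{k-1}$. By \eqref{step}, $H_k(\hat N_y,\hat N')=\Z_2$. Both $\tau^*D$ and $D|_{W^u(y)}$ represent its generator.
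\end{proof}

\subsection{The boundary operator}
The next lemma does the work usually done by gluing.

\begin{lem}[Counting]\label{count}
Let $\sigma\colon M\to X$ be regular and $\dim M=k$. Then $\sigma(M)\subset X_k$, and the closed set $\sigma^{-1}(X\setminus X_{k-1})$ is discrete. For each point $m$ of this set, only finitely many cascades from $\sigma(m)$ end at a generator of index $k$. If $y_1,\dots,y_n$ are their endpoints, listed with multiplicity, then
\[
[\sigma]_m=e_{y_1}+\dots+e_{y_n}.
\]
\end{lem}

\begin{proof}
The inclusion follows from \eqref{dim}. For the rest we assume $\sigma(M)\subset\hat\C_{\leq i}$ and use induction on $i$. As $\hat\C_{\leq i-1}$ is open, we need only consider a point $m$ with $\sigma(m)\in S_i\setminus X_{k-1}$. By regularity $\sigma$ is transverse at $m$; let $\tau\colon M'\to\C_i$ be as before. The sweep restricted to $\{t>0\}$ is regular and maps into $\hat\C_{\leq i-1}$, so the lemma holds for it. By \eqref{dim}, the sweep maps $\{t=0\}$ into $X_{k-1}$.

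\emph{Step 1: finiteness.} Let $\tau(m)\in W^s(y)$, so that $\Ind y\leq k$. Choose $T>0$ and a closed ball $B\subset M'$ about $m$ as follows.
\begin{itemize}
\item If $\Ind y<k$, then $\psi_T\tau(B)\subset Q_{k-1}$.
\item If $\Ind y=k$, then $\psi_T\tau(B)\subset N_y$, and only $m$ is mapped to $W^s(y)$. This is possible since $\tau$ is transverse to $W^s(y)$ and the dimensions are complementary.
\end{itemize}
In both cases the sweep over $B\times[T,\infty)$ lies in $X_{k-1}$. The sweep over $B\times[0,T]$ has compact domain, so by induction only finitely many of its points are mapped outside $X_{k-1}$. Shrink $B$ so that all of them lie over $m$. Then $\tau(B\setminus\{m\})\subset Q_{k-1}$. The cascades to be counted are the finitely many that continue from these points, together with the one with $r=0$ if $\Ind y=k$.

\emph{Step 2: replacing $\sigma$ by a disc bundle.} The sets
\[
Q'=Q_{k-1}\cap\C_{\leq i},\qquad Q=Q'\cup\{q\in Q_k\cap\C_i\mid L_q\subset X_{k-1}\}
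\]
are descending, and $\tau(m)\in Q$. So $\sigma$ maps a neighborhood of $m$ into $\hat Q$. Since $\hat Q\setminus\hat Q'\subset S_i$, Step 1 shows that $m$ is isolated in $\sigma^{-1}(X\setminus X_{k-1})$. The isomorphism of Lemma \ref{thom}(ii) takes both $[\sigma]_m$ and $[\tau^*D]_m$ to $[\tau]_m$. Hence these two classes agree in $H_k(\hat Q,\hat Q')$, and therefore in $H_k(X_k,X_{k-1})$.

\emph{Step 3: flowing along $h$.} Pull $D$ back to $B\times[0,T]$ by $(b,t)\mapsto\psi_t\tau(b)$. This gives a compact $(k+1)$-manifold with corners mapped into $X_k$, so the classes of its faces add up to zero in $H_k(X_k,X_{k-1})$. There are four faces, and they meet only in $X_{k-1}$.
\begin{itemize}
\item The face over $\partial B$ lies in $X_{k-1}$.
\item The face $t=0$ represents $[\sigma]_m$, by Step 2.
\item The face $t=T$ represents $e_y$ if $\Ind y=k$, by Lemma \ref{cell}(ii), and zero otherwise. This accounts for the cascade with $r=0$.
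\item The sphere bundle is the sweep. By induction it accounts for the cascades with $r>0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) is Theorem \ref{generic}. For (i), Lemma \ref{cell}(i) says that $(X_k)$ is a cellular filtration. Hence the groups $H_k(X_k,X_{k-1})$, with the boundary maps of the triples, form a chain complex whose homology is $H_*(X)$ \cite[V.1]{Do}. It remains to compute the boundary of $e_x$ for $\Ind x=k$.

Let $B=\{q\in W^u(x)\mid h(q)\geq h(x)-\eps\}$, a closed disc for small $\eps>0$. By Lemma \ref{count}, only countably many points of $L|_{W^u(x)}$ lie outside $X_{k-2}$. Choose $\eps$ so that none of them lies over $\partial B$. The disc $D|_B$ represents $e_x$. Its boundary consists of the faces $L|_B$ and $D|_{\partial B}$, which meet in $X_{k-2}$.

The interior of the first face is an open part of $\sigma_x$, hence regular. Its cascades to a generator $y$ of index $k-1$ are the elements of $\M(x,y)$ whose first flow line issues from $B$.

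The second face lies in $X_{k-2}$ away from its zero section $\partial B$. Along the zero section it is transverse, with $\tau$ the inclusion of $\partial B$. This inclusion is transverse to the stable manifolds of $h$ by the Morse--Smale property. The sweep for $t>0$ is the part of $\sigma_x$ over $W^u(x)\setminus B$, and for $t=0$ it lies in $X_{k-2}$. So this face is regular too. Its cascades to $y$ are the remaining elements of $\M(x,y)$, including the gradient lines of $h$.

Both faces are compact. Lemma \ref{count} therefore shows that $\M(x,y)$ is finite and that the boundary of $e_x$ is $\sum_y\#\M(x,y)\,e_y$. Thus $x\mapsto e_x$ identifies $\partial^{\W}$ with the cellular boundary operator. It follows that $\partial^{\W}\circ\partial^{\W}=0$ and that the homology is $H_*(X;\Z_2)$.
\end{proof}

\appendix
\section{Gauge-invariant perturbations}
As in \cite{Sw}, a connection is irreducible if its stabilizer in $\G$ is trivial. The model functionals spanning $Y$ have the form
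\begin{equation}\label{model}
\V(A)=\chi(k^2\|\alpha\|_2^2)\langle\alpha,\omega\rangle.
\end{equation}
Here $\chi$ is a cut-off function, $A_0+\alpha$ is the Coulomb gauge representative of $A$ relative to an irreducible center $A_0$, and $d_{A_0}^*\omega=0$. The pair $(A_0,\omega)$ runs through a dense sequence and $k$ through all large integers. Each support is a closed set of irreducible connections.

\begin{exa}\label{counter}
On the trivial $SO(3)$-bundle over $S^2$, the flat connections form a single point $\theta$ of $\A/\G_0$. The next critical manifold is a $2$-sphere $\C$ of index $2$ \cite{AB}. For $q\in\C$, the circle $L_q$ parametrizes flow lines from $q$ to $\theta$.

Now take the trivial bundle with $G=SO(3)\times SO(3)$, and $a>2\YM(q)$. Pairing these lines with the constant line $q$ gives a circle of flow lines from $x=(q,q)\in\C\times\C$ to $y=(\theta,q)\in\{\theta\}\times\C$. They consist of reducible connections, so they remain flow lines for every $\V\in Y$. Choose $h$ with a minimum at $x$ and a saddle at $y$. Then $\Ind x=4$ and $\Ind y=3$, but $\M(x,y)$ is infinite for every $\V\in Y$ and every metric on $\p$.
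\end{exa}

The identity component $K$ of $G$ acts on $X$ through $\G/\G_0$. For $g\in K^N$, let $g\cdot h$ be obtained by transporting $h$ and its metric by $g_i$ on $\C_i$. We assume that the lower bound for $k$ in \eqref{model} is locally uniform in the center, as the approximation in \cite[Proposition 7.2]{Sw} also requires.

\begin{prop}\label{rotate}
Suppose that $\Sigma=S^2$, or that no nonconstant unperturbed flow line in $X$ consists of reducible connections. Let $h$ be any Morse function. Then for generic $(\V,g)$, with $\V\in Y$ admissible, $\|\V\|<\delta$ and $g\in K^N$, the perturbation $\nabla\V$ is regular for $g\cdot h$.
\end{prop}

The second hypothesis holds for $G=SO(3)$. A reducible line would consist of $O(2)$-connections. On these $\YM$ is convex, so $\|d_A^*F_A\|_2$ could not increase from its limit $0$ at $-\infty$.

\begin{proof}
Repeat the proof of Theorem \ref{generic} with $g$ as a further parameter. Let $\V$ be a finite sum, and take a conormal vector that annihilates all variations of $\V$, $g$ and $b$. Suppose its component $\eta$ at the end of the $j$th line $A(s)$ is nonzero, and choose $s_0$ as in \eqref{time}.

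Rotate $\ell_0,\dots,\ell_j$, and $h$ on the critical manifolds they issue from, by a common element of $K$. This disturbs only the conditions at the end of the $j$th line. So $\eta$ annihilates the $K$-orbit, and by equivariance so does $\eta(s)$. By parabolic smoothing, $\eta(s)$ is for $s<T$ a continuous family of $L^{4/3}$ forms, and we have shown that $d_A^*\eta=0$. Also $\langle\eta,\dot A\rangle=0$, because $\eta$ annihilates the fibres of $\pi$.

\emph{Case 1: $A(s_0)$ is irreducible.} We follow the idea of \cite{We1} and \cite[Proposition 7.5]{Sw}. The flow is unperturbed near $s_0$, so we may take $A(s)$ smooth and in temporal gauge there. Use \eqref{model} with $A_0=A(s_0)$ and $\langle\eta(s_0),\omega\rangle=1$; call this functional $\V_k$. For large $k$ its support misses $U$ and meets the cascade only on the $j$th line, at times $s_0+t/k$ with $t$ bounded. Put $\gamma=\dot A(s_0)$. At these times $k\alpha\to t\gamma$, and in $L^4$
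\[
\nabla\V_k\to2t^2\chi'(t^2\|\gamma\|_2^2)\langle\gamma,\omega\rangle\gamma+\chi(t^2\|\gamma\|_2^2)\,\omega.
\]
Since $\langle\eta(s_0),\gamma\rangle=0$, we get $k\int\langle\eta,\nabla\V_k\rangle\,ds\to\int\chi(t^2\|\gamma\|_2^2)\,dt>0$. For a fixed large $k$, the pairing stays positive for a model functional in $Y$ with nearby data. This is a contradiction.

\emph{Case 2: $A(s_0)$ is reducible.} The times at which a given element of $\G/\G_0$ fixes the line form a closed, forward invariant set. Near reducible connections the flow is unperturbed, hence analytic, so this set is also open. Thus the whole line is reducible and unperturbed, and $\Sigma=S^2$.

Each $\C_i$ is then a single $K$-orbit \cite{AB}. So $\eta$ is conormal to the stable manifold. As $\ell_j$ can be varied freely in its sphere, $\eta(0)$ is also conormal to $D$. Extend $\eta(s)$ to all $s\in\mathbb R$; for $s>T$ this is possible by Proposition \ref{local}(i). Near $\p$ the linearized flow expands the normal directions of $S_i^\circ$ and contracts those of $D$. Hence $\eta(s)\to0$ as $s\to\pm\infty$, and by parabolic regularity this holds in $W^{1,2}$.

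In temporal gauge, with $f=*F_A$, we have $\dot A=*d_Af$ and $\dot\eta=d_A^*d_A\eta+*[f,\eta]$. For $w=*d_A\eta$ it follows that
\[
\dot w=\Delta_Aw+*[*d_Af\wedge\eta]+*[d_Af\wedge*\eta]-[f,d_A^*\eta]=\Delta_Aw.
\]
So $\|w\|_2$ is nondecreasing, and therefore $w=0$. Thus $\eta$ is harmonic and $\dot\eta=*[f,\eta]$. Let $e^{2u}$ be the conformal factor that makes the metric round. The Weitzenb\"ock formula for the round metric gives $\int e^{-2u}\langle*[f,\eta],\eta\rangle\leq0$. Hence $\int e^{-2u}|\eta|^2$ is nonincreasing. It tends to $0$ at $-\infty$, so $\eta=0$, again a contradiction.
\end{proof}

\end{document}
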